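# Aperiodicity and Chaos in the Simplest Autonomous Boolean Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An XOR gate with two delayed self-inputs and short-pulse rejection has only periodic attractors when rising and falling edges are delayed equally. Simulations have suggested that this remains true for unequal delays, and that chaos requires the memory effect known as degradation. We disprove the first suggestion and prove the second. For a set of delay ratios whose measure tends to 0.545… as the rejection time tends to zero, an arbitrarily small asymmetry makes a whole interval of initial pulses evolve aperiodically. In the simplest case, the pulse width undergoes an exact irrational rotation. Periodicity also fails without asymmetry once a third loop is added. None of this behavior is chaotic: in every finite network without degradation, the number of distinguishable trajectories grows at most polynomially in time. Conversely, for the same set of delay ratios, an arbitrarily weak degradation effect can give the two-loop network exponential sensitivity and positive entropy.

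**Keywords:** Boolean networks, time delays, quasi-periodicity, chaos

## 1. Introduction

A circuit of logic gates that runs without a clock can produce fast, irregular waveforms. Zhang *et al.* (2009) observed chaos in such a circuit, and related devices have since been used for reservoir computing (Haynes *et al.* 2015) and reinforcement learning (Oliveira-Gomes & Rontani 2026). Their standard idealization is the autonomous Boolean network (ABN), in which transitions, or *kinks*, travel between binary nodes along links with time delays.

With ideal gates, the number of kinks per unit time can grow without bound (Ghil & Mullhaupt 1985). Three non-ideal effects modify this picture. *Short-pulse rejection* removes two transitions of a node that are too close together. *Asymmetry* gives different delays to rising and falling kinks. *Degradation* makes the delay depend on the time since the previous transition (Bellido-Díaz *et al.* 2000).

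Cavalcante *et al.* (2010) examined these effects for a single XOR gate with two self-inputs. Their main theorem states that short-pulse rejection alone allows only periodic attractors. They left the asymmetric case open, reporting that extensive simulations had found no exception to periodicity. They also gave heuristic and numerical evidence that exponential divergence is absent without degradation and present with it.

Other work has not, to our knowledge, decided these questions. Quasi-periodic solutions are known for some Boolean delay equations with no cutoff (Ghil & Mullhaupt 1985), but Ghil *et al.* (2008) expected a cutoff to enforce eventual periodicity. Rosin *et al.* (2013) observed quasi-periodic and chaotic waveforms in an electronic gate with three feedback lines, where the three effects act together.

Here we settle the questions analytically. In Section 2 we reduce the dynamics of narrow pulses to a recursion and find a trapping region for it. In Section 3 we show that the periodicity theorem fails under arbitrarily small asymmetry, and in Section 4 that it fails for three symmetric loops. In Section 5 we prove that no finite network without degradation has positive entropy. In Section 6 we prove that arbitrarily weak degradation can produce chaos with two loops.

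## 2. Narrow pulses

We write $\delta$ for the rejection time and use the evolution rule of Cavalcante *et al.* (2010). Each switch of the XOR gate sends one kink down each link, and arrivals are processed chronologically. If the earliest unprocessed arrival is followed by another less than $\delta$ later, both are discarded. Otherwise the gate switches. Kinks that overtake one another on a link are also discarded, but this never happens in our constructions.

We will use the following *pairing property*. If a group of consecutive arrivals can be split into pairs, each with separation less than $\delta$, then the rule, applied from the first arrival, discards the whole group. Indeed, the first two arrivals $t_1\le t_2$ are less than $\delta$ apart. If they are not partners, both of their partners lie in $[t_2,t_2+\delta)$ and can be paired with each other. The claim follows by induction.

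Let $0<\tau_1<\tau_2$ be the delays of rising kinks, and let $\|t\|$ be the distance from $t$ to the nearest multiple of $\tau_2$. We call $(\tau_1,\tau_2,\delta)$ *resonant of order* $q\ge2$ if

$$
\eta\equiv\|q\tau_1\|<\delta,\qquad \sigma\equiv\min_{1\le i<q}\|i\tau_1\|>2\delta. \tag{2.1}
$$

The order is unique. Write $q\tau_1=p\tau_2+\nu$ with $p$ an integer and $|\nu|=\eta$. A common divisor $d>1$ of $p$ and $q$ would give $\|(q/d)\tau_1\|<\delta$. Hence $p$ and $q$ are coprime, and $0<p<q$. The points $0,\tau_1,\ldots,(q-1)\tau_1$ are at least $\sigma$ apart modulo $\tau_2$, so $q\sigma\le\tau_2$ and $q\eta<q\delta<\tau_2/2$. We set

$$
\kappa=\tfrac13\min(\delta-\eta,\ \sigma-2\delta).
$$

Every rational ratio $\tau_1/\tau_2$ is resonant for small $\delta$. Resonance is also an open condition, and a common one.

**Proposition 1.** *As $\delta/\tau_2\to0$, the measure of the set of resonant ratios $\tau_1/\tau_2\in(0,1)$ tends to*

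$$
\frac{12}{\pi^2}\sum_{n\ge1}\frac{(-1)^{n-1}}{n^22^n}=0.545\ldots
$$

*Proof:* Set $\tau_2=1$ and $\tau_1=(p+\nu)/q$, with $p,q$ coprime, $0<|\nu|<\delta$ and $2q\delta<1$. Since $|i\nu|<1/2$ for $i<q$, the minimum in (2.1) occurs at the index $q'$ for which $q'p\equiv-\operatorname{sgn}\nu\pmod q$. It equals $(1-q'|\nu|)/q$. Resonance therefore means $2q\delta+q'|\nu|<1$.

For each sign of $\nu$, the index $q'$ runs over the residues prime to $q$ as $p$ does. The required measure is thus

$$
\sum_{\substack{0<q'<q<1/(2\delta)\\ \gcd(q,q')=1}}\frac2q\min\left(\delta,\frac{1-2q\delta}{q'}\right).
$$

This is a Riemann sum in $x=q\delta$ and $y=q'\delta$ over coprime pairs, which have density $6/\pi^2$. Terms with $x\le x_0$ contribute at most $2x_0$, so the singularity at the origin does not affect the limit. Substituting $y=ux$, we obtain

$$
\frac{12}{\pi^2}\int_0^1\!\!\int_0^{1/2}\min\left(1,\frac{1-2x}{ux}\right)dx\,du
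=\frac{12}{\pi^2}\int_0^1\!\!\int_0^1\frac{du\,dv}{2+uv}.
$$

The equality holds because both integrals give the volume of the region $0<u,v<1$, $0<x<1/(2+uv)$. Expanding the last integrand gives the series. **Q.E.D.**

Fix a resonant triple. Suppose that a pulse with leading edge at $t$ and width $w$ produces on link $k$ a *copy* with leading edge at $t+\tau_k$ and width $\varphi_k(w)$. In the absence of degradation,

$$
\varphi_k(w)=w+\tau_k^{\rm OFF}-\tau_k,
$$

where $\tau_k^{\rm OFF}$ is the delay of a falling kink. We start the gate in the OFF state and impose a single pulse on $[0,w_0)$, with $w_0\ge\delta$.

We compare the resulting dynamics with a recursion on integer *slots*. Negative slots are empty, and slot 0 holds the initial pulse. A pulse in slot $n$ sends its link-1 copy to slot $n+p$ and its link-2 copy to slot $n+q$. The rule is:

> **(R)** A slot $n\ge1$ holds a pulse if and only if it receives exactly one copy and that copy has width at least $\delta$. The pulse then has the width of the copy.

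Let $x_n=1$ if slot $n$ holds a pulse, and $x_n=0$ otherwise.

**Lemma 1.** *Suppose that $w_0$ and the widths of all copies generated by (R) lie in $[\delta-\kappa,\delta+\kappa]$. Then the pulses of the gate are, in order, those given by (R). The leading edges of consecutive pulses, in slots $n<n'$, have a separation $\Delta t\ge\sigma$ satisfying*

$$
\left|\frac{q\,\Delta t}{\tau_2}-(n'-n)\right|\le\frac{q\eta}{\tau_2}<\frac12. \tag{2.2}
$$

*Proof:* We use the event lattice of Ghil & Mullhaupt (1985) and, following the idea of Cavalcante *et al.* (2010), confine the activity to a strip of it. A copy produced by $i$ passages through link 1 and $j$ through link 2 belongs to slot $n=pi+qj$. Its leading edge is at

$$
t=i\tau_1+j\tau_2=(n\tau_2+i\nu)/q. \tag{2.3}
$$

Call $i$ its *column*.

Consider two copies whose columns differ by at most $q$. If they share a slot, their columns differ by $0$ or $q$, and their leading edges differ by at most $\eta$. Otherwise, by (2.3), the later slot has the later leading edge. The separation is then at least $\sigma$. This follows from (2.1) when $0<|\Delta i|<q$. In the remaining cases the slots differ by a multiple of $q$, and the separation is at least $\tau_2-\eta>\sigma$.

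Assume inductively that (R) is correct before slot $n$, and that the columns of the copies then in flight differ by at most $q$. These copies belong to slots $n,\ldots,n+q-1$. All arrivals in slot $n$ precede those in later slots by at least $\sigma-\delta-\kappa>\delta$. This includes arrivals generated by slot $n$ itself, since $\tau_1\ge\sigma$.

A single copy in slot $n$ therefore survives exactly when its width is at least $\delta$. If there are two copies, their leading edges differ by at most $\eta$ and their trailing edges by at most $\eta+2\kappa<\delta$. The pairing property removes all four edges. Thus (R) is correct at slot $n$. No overtaking occurs, because all copies have widths strictly between $0$ and $\sigma$.

Let $i_0$ be the smallest column in flight. Only a surviving pulse in column $i_0+q$ could create a copy outside $[i_0,i_0+q]$. But copies in flight in columns $i_0$ and $i_0+q$ have slots congruent modulo $q$. They therefore share a slot and cancel. This completes the induction.

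Finally, just after a pulse occurs, the next pulse is already in flight, together with the link-2 copy of the present one. The columns of consecutive pulses thus differ by at most $q$. This gives $\Delta t\ge\sigma$ and, by (2.3), the estimate (2.2). **Q.E.D.**

The next lemma shows that pulses stay narrow, without dying out, when the short link shrinks them and the long link widens them slightly. Choose $\gamma>0$ with $2(q+1)\gamma\le\kappa$, and put

$$
I=[\delta,\delta+2q\gamma],\qquad I_0=[\delta,H],\qquad H=\delta+2(q-1)\gamma.
$$

**Lemma 2.** *Suppose that, for $w\in I$,*

$$
\gamma\le w-\varphi_1(w)\le2\gamma,\qquad 0\le\varphi_2(w)-w\le\gamma/q^2. \tag{2.4}
$$

*If $w_0\in I_0$, every pulse has width in $I$ and is followed by another within $q$ slots. In particular, Lemma 1 applies.*

*Proof:* Extend the $\varphi_k$ so that (2.4) holds for all $w\ge\delta$, and run (R). We will see that the extension is never used.

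A link-2 copy is never too narrow. Hence $x_n=1$ implies $x_{n+q}=1$ or $x_{n+q-p}=1$, so the activity persists.

We claim that a pulse of width at least $H$ cannot have $q^2$ successive descendants through link 2. Suppose that the pulse in slot $n$ does. Let $(l,k)$ denote slot $n+lp+kq$, let $y_l(k)$ be its occupancy, and put $k_l=l(l-1)/2$. For $0\le l\le q-1$, we prove two statements on the range $k_l\le k\le q^2$:

- (a) Every pulse in a slot $(l,k)$ has width at least $H-2l\gamma$.
- (b) The sequence $y_l(k)$ has no $l+1$ consecutive zeros.

Both hold for $l=0$. Assume them for some $l\le q-2$. By (a), the link-1 copies of these pulses have width at least $H-2(l+1)\gamma\ge\delta$. Consequently

$$
y_{l+1}(k)=y_{l+1}(k-1)\oplus y_l(k),\qquad k_l\le k\le q^2.
$$

Any $l+2$ consecutive zeros of $y_{l+1}$ would force $l+1$ consecutive zeros of $y_l$. This proves (b) for $l+1$.

By (b) for $l$, there is a $k^*\in[k_l,k_{l+1}]$ with $y_l(k^*)=1$. Slot $(l+1,k^*)$ is either empty or holds the link-1 copy of that pulse. Every later pulse $(l+1,k)$ in our range is either such a link-1 copy or the link-2 copy of $(l+1,k-1)$. Induction on $k$ proves (a) for $l+1$.

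Taking $l=q-1$, we find $k\le k_q$ with $y_{q-1}(k)=1$. The link-1 copy of this pulse enters slot $(0,k+p)$, where $1\le k+p\le q^2$. That slot also receives a link-2 copy, so it is empty. This contradiction proves the claim.

Now take any pulse wider than $H$, and consider its most recent ancestor of width at most $H$. The first step from that ancestor adds at most $\gamma/q^2$ to the width. By the claim, each later run of link-2 steps adds at most $(q^2-1)\gamma/q^2$. Each link-1 step subtracts at least $\gamma$. The width is therefore at most $H+\gamma$, which lies in $I$. All copies consequently have widths within $\kappa$ of $\delta$. **Q.E.D.**

## 3. Two loops

We now let falling kinks have the delays

$$
\tau_1^{\rm OFF}=\tau_1-\alpha,\qquad \tau_2^{\rm OFF}=\tau_2+\beta, \tag{3.1}
$$

with no degradation. For $\alpha=\beta=0$, every trajectory is eventually periodic (Cavalcante *et al.* 2010). The following theorem shows that every resonant symmetric network is a limit of networks for which this is false.

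**Theorem 1.** *Let $(\tau_1,\tau_2,\delta)$ be resonant of order $q$. Suppose that*

$$
0<q^2\beta<\alpha\le\frac{\kappa}{2(q+1)}
$$

*and that $\alpha/\beta$ is irrational. Then every trajectory started from a single pulse of width in $[\delta,\delta+2(q-1)\alpha]$ oscillates forever and never becomes periodic. Its limit set contains no periodic orbit or fixed point.*

*Proof:* Lemma 2 applies with $\gamma=\alpha$. Pulses therefore recur with bounded gaps and have widths in $I$, which excludes fixed points.

Each pulse after the first has exactly one parent. For a pulse in slot $n$, the parent lies in slot $n-p$ if $x_{n-p}=1$, and in slot $n-q$ otherwise.

Fix $P$, and suppose that $x_n$ has period $P$ on a stretch of slots. Trace the ancestry of the last pulse in the stretch. Until we come within $q$ slots of the beginning, each backward step depends only on $n$ modulo $P$. After at most $P$ steps, the ancestry therefore enters a cycle with $i$ link-1 steps and $j$ link-2 steps, where $1\le i+j\le P$.

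Each backward turn of this cycle changes the width by $i\alpha-j\beta$. This number is nonzero and has only finitely many possible values for the given $P$. Since widths stay in $I$, the number of turns is bounded in terms of $P$ and the network parameters. So is the length of the stretch.

If the limit set contained a periodic orbit, the trajectory would follow that orbit with arbitrary accuracy for arbitrarily long times. By (2.2), the slot gaps are recovered from the intervals between leading edges by rounding, with a fixed margin. The sequence $x_n$ would then have arbitrarily long stretches of one fixed period, which is impossible. **Q.E.D.**

The theorem covers almost every point of an open set of parameters, and an interval of initial widths at each such point.

For $q=2$ the dynamics can be solved completely, under the weaker condition $0<\beta<\alpha\le\kappa/3$. Call a pulse *isolated* if the preceding slot is empty, and consider an isolated pulse of width $w\in[\delta,\delta+\alpha+\beta)$.

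If $w<\delta+\alpha$, its link-1 copy is rejected, and its link-2 copy is an isolated pulse two slots later. Otherwise the link-1 copy survives, two copies cancel in the following slot, and an isolated pulse appears three slots after the first. The return map is

$$
F(w)=\begin{cases}w+\beta,&w<\delta+\alpha,\\ w+\beta-\alpha,&w\ge\delta+\alpha.\end{cases} \tag{3.2}
$$

All copies have widths within $3\alpha$ of $\delta$, so Lemma 1 makes (3.2) exact. After at most one step, the width enters the invariant interval $[\delta+\beta,\delta+\alpha+\beta)$. In the coordinate $z=(w-\delta-\beta)/\alpha$, the map there is

$$
z\mapsto z+\beta/\alpha\pmod 1.
$$

For irrational $\beta/\alpha$, the widths fill this interval densely. The short and long cycles form a Sturmian sequence, which has exactly $n+1$ distinct blocks of each length $n$ (Morse & Hedlund 1940). An explicit example is

$$
\tau_1=1,\quad \tau_1^{\rm OFF}=0.98,\quad \tau_2=2,\quad \tau_2^{\rm OFF}=2+\sqrt2/100,\quad \delta=0.2,\quad w_0=0.21.
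$$

## 4. Three loops

We next restore the symmetry between rising and falling kinks and give the XOR gate a third self-input. Periodicity again fails, through a different mechanism.

**Theorem 2.** *Consider the symmetric three-loop XOR network with*

$$
\tau_1=4-h,\qquad \tau_2=5,\qquad \tau_3=\tau_1+\tau_2+e,
$$

*where $\delta\le1/10$, $0<e<h<\delta/20$, and $e/h$ is irrational. This network has trajectories that are not eventually periodic and whose return map is an irrational rotation.*

*Proof:* We first describe a class of solutions in terms of three trains of marks on the time axis. We then find a rotation within this class.

*The trains.* One train is *fast* and two are *slow*. A fast mark $\xi$ normally has successor $\xi+\tau_1$, and a slow mark $\zeta$ has successor $\zeta+\tau_2$. If $|\xi-\zeta|<\delta$, the two marks *collide*, and their successors are instead

$$
\zeta+\tau_1+e\quad\text{(fast)},\qquad \xi+\tau_2+e\quad\text{(slow)}. \tag{4.1}
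$$

A mark that does not collide *survives*. Suppose that three doubly infinite trains obey these rules, together with two conditions:

- (a) The marks of the two slow trains alternate, with separations in $[2-2\delta,3+2\delta]$.
- (b) No two consecutive marks of one train both collide.

We claim that if the gate switches at the surviving marks, the resulting arrivals reproduce exactly those switches.

Let $t$ be a surviving mark and $t^+$ its successor. Let $\tau$ be the normal step of its train, and let $\tau'$ be the other member of $\{\tau_1,\tau_2\}$. The arrival $t+\tau$ is $t^+$, and the arrival $t+\tau_3$ equals $t^++\tau'+e$. If $t^+$ collides, the latter is the successor of its collision partner. If $t^+$ survives, we form the pair of arrivals

$$
\{t^++\tau',\ t^++\tau'+e\}. \tag{4.2}
$$

The only arrivals not yet counted are $t+\tau'$, where $t$ is one of the successors (4.1). They form the pairs

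$$
\{\zeta+\tau_3,\ \xi+\tau_3\}. \tag{4.3}
$$

By (b), the arrivals thus consist of every mark once, together with the pairs (4.2) and (4.3). Each pair has separation less than $\delta$.

Every step of a train is within $2\delta$ of its normal value. Together with (a), this shows that $t+\tau'$ is at least $1-3\delta$ from every mark of the same kind, fast or slow, as $t$. A pair (4.3) contains such an arrival of each kind, so it is more than $\delta$ from every mark.

For a pair (4.2), suppose that a mark of the other kind were less than $\delta$ from $t^++\tau'$. Its predecessor would be within $3\delta$ of $t^+$. If that predecessor survived, it would be less than $\delta$ from $t^+$. If it collided, its partner would be within $4\delta$ of $t^+$ and hence equal to $t^+$. Both alternatives contradict the survival of $t^+$.

Thus no surviving mark lies inside a pair, and each is followed by a gap of at least $\delta$ in the arrivals. The arrivals between consecutive survivors split into colliding pairs and pairs (4.2) and (4.3). The pairing property proves the claim.

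*The return map.* Put $\Delta=5h-2e$. Since $5h<\delta/4$, we can choose an integer $M$ and a number $b\in[\delta/4,\delta/2)$ such that

$$
L\equiv5Mh=1-2\delta+h-e-b. \tag{4.4}
$$

For $\delta-\Delta<u<\delta+L$, define a state $S(u)$ as follows. A fast mark at $b$ collides with a mark at $0$ of one slow train, called $A$. The other slow train, $B$, has a mark at $3+e-2h-u$. Until the next collision, the fast marks are $e+k\tau_1$ with $k\ge1$, and the marks of $A$ are congruent to $b+e$ modulo 5.

First let $u>\delta$. The table lists the only encounters that could be collisions.

| Fast mark | Slow mark | Distance | Collision |
|---|---|---|---|
| $8+e-2h$ | $B$: $8+e-2h-u$ | $u$ | no |
| $12+e-3h$ | $B$: $13+e-2h-u$ | $1+h-u$ | no |
| $20+e-5h$ | $A$: $20+b+e$ | $b+5h$ | yes |
| $28+b+2e-2h$ | $B$: $28+e-2h-u$ | $u+b+e$ | no |
| $32+b+2e-3h$ | $B$: $33+e-2h-u$ | $2\delta+L-u$ | no |
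| $40+b+2e-5h$ | $A$: $40+2e-5h$ | $b$ | yes |

Shifting the origin to $40+2e-5h$ gives the state $S(u-\Delta)$.

Now let $u<\delta$. The fast mark $t_1=8+e-2h$ collides with the $B$ mark $t_1-u$. The subsequent fast marks are $t_1-u+e+k\tau_1$, and the marks of $B$ are congruent to $t_1+e$. Modulo 5, the $k$th fast mark differs from $B$ by $4k-\theta_k$ and from $A$ by $8+4k-\theta'_k$, where

$$
\theta_k=u+kh,\qquad \theta'_k=\theta_k+b+2h-e.
$$

Set $K=5M+2$. Equation (4.4) gives

$$
G\equiv1-\theta'_K=2\delta-\Delta-u\in(\delta-\Delta,\delta).
$$

Hence $0<\theta_k<\theta'_k<1$ for $1\le k\le K$. Only four residues of $k$ can give a collision, and we bound their distances using $b>5h>\Delta$.

| $k \bmod 5$ | Train | Distance |
|---|---|---|
| 0 | $B$ | $\theta_k\ge u+5h>\delta$ |
| 4 | $B$ | $1-\theta_k>G+b>\delta$ |
| 3 | $A$ | $\theta'_k>u+b>\delta$ |
| 2 | $A$ | $G+(K-k)h$, which exceeds $\delta$ unless $k=K$ |

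The next collision therefore occurs at $k=K$, between an $A$ mark $t_2\equiv b+e\pmod5$ and the fast mark $t_2+G$. Two fast steps later, the fast mark $t_2+t_1$ collides with the $B$ mark $t_2+t_1-b$. Move the origin to that $B$ mark and exchange the names of the slow trains. The other train then has a mark at $2+G+2h+b$. By (4.4), this is the state $S(u+L)$.

The return map is thus

$$
u\mapsto\begin{cases}u-\Delta,&u>\delta,\\ u+L,&u<\delta.\end{cases}
$$

It is a rotation by $-\Delta$ on a circle of length $L+\Delta$, and it is irrational because $e/h$ is. Except for the countably many $u$ whose orbit meets the endpoint, it defines doubly infinite trains.

*Consistency.* Within each cycle, the $A$ marks stay within $2\delta$ of multiples of 5, and the $B$ marks lie in $[2,3]$ modulo 5. This gives (a). Collisions are at least two fast steps apart, which gives (b).

We must also check that these switches describe an XOR gate rather than its negation. The quantity

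$$
x(t)\oplus x(t-\tau_1)\oplus x(t-\tau_2)\oplus x(t-\tau_3)
$$

is constant outside the discarded pairs. It equals the parity of the number of switches in $(t-\tau_1,t]$ and $(t-\tau_3,t-\tau_2]$ together. Choose $t$ in the middle of the collision-free stretch of $K>100$ steps, outside the discarded pairs and with no mark in $(t-\tau_3,t-\tau_3+e]$. Each interval then contains one fast mark, and the two contain equally many slow marks. The parity is even, as required.

Finally, $S(u)$ has consecutive switches at $3+e-2h-u$ and $4+e-h$. Their separation $1+h+u$ takes infinitely many values along the forward orbit, so the waveform is not eventually periodic. **Q.E.D.**

Up to the unit of time, Theorem 2 again covers almost every point of an open set of parameters. Here, however, (4.4) selects the initial offset $b$, and we do not claim an open basin.

## 5. Trajectory divergence

Since aperiodic trajectories exist, chaos cannot be excluded by proving periodicity. Nor is it enough to study infinitesimal perturbations, because a finite perturbation can change which pulses are rejected. Cavalcante *et al.* (2010) examined this possibility numerically for two asymmetric loops. We bound its effect in every network.

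Consider any finite ABN with arbitrary Boolean functions and a rejection time $\delta>0$ shorter than all its delays. We say that it has *no degradation* if each delay is selected from a finite set $D$ according to Boolean data, such as the direction of the switch. Let $r$ be the dimension of the span of $D$ over the rationals, and let $\tau_{\max}$ be the largest delay.

An initial state consists of one of finitely many discrete configurations and at most $m$ times $s_i\in[-\tau_{\max},\tau_{\max}]$. These times record recent switches and the arrivals of kinks in flight. The bound $m$ is finite because the switches of each gate are at least $\delta$ apart.

For two trajectories, define the Boolean distance

$$
d(t)=\sum_{\text{nodes}}\int_t^{t+\tau_{\max}}|x(s)-x'(s)|\,ds.
$$

Let $N(T,\epsilon)$ be the largest number of trajectories such that every two have $d(t)>\epsilon$ for some $t\in[0,T]$. The topological entropy is

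$$
\lim_{\epsilon\to0}\ \limsup_{T\to\infty}\ T^{-1}\ln N(T,\epsilon).
$$

**Theorem 3.** *For every ABN with no degradation, there is a constant $C$ such that, for $T\ge1$ and $0<\epsilon\le1$,*

$$
N(T,\epsilon)\le C\epsilon^{-m}\,T^{(r-1)(m-1)}.
$$

*In particular, the entropy is zero. Moreover, outside a set of initial states of measure at most $C\epsilon T^{r-1}$, every change of the $s_i$ by at most $\epsilon$ leaves $d(t)\le C\epsilon$ on $[0,T]$.*

*Proof:* The number of switches, and hence of arrivals, per unit time is bounded. The evolution up to time $T+\tau_{\max}$ can therefore be calculated in $O(T)$ operations. Only two kinds of operation involve times: adding an element of $D$ to a time, and comparing a difference of two times with $0$ or $\delta$.

Every time that appears is thus some $s_i$ plus a sum of $O(T)$ delays. Every comparison asks for the sign of

$$
s_i-s_j-z-a,\qquad a\in\{0,\delta\}, \tag{5.1}
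$$

where $z$ is a difference of two such sums. The answer can depend on the initial times only if $|z+a|\le2\tau_{\max}$.

The additive group generated by $D$ has an integer basis of $r$ elements, in which $z$ has coordinates of size $O(T)$. Once $r-1$ coordinates are fixed, the bound on $|z+a|$ leaves boundedly many choices for the last. Only $O(T^{r-1})$ hyperplanes (5.1) are therefore relevant.

An arrangement of $n$ hyperplanes in a space of fixed dimension $k$ has $O(n^k)$ cells, counting those of lower dimension. Our hyperplanes involve only differences of the $s_i$, so they form $O(T^{(r-1)(m-1)})$ cells.

By induction on the operations, two initial states with the same discrete data and in the same cell undergo the same calculation. If their initial times differ by at most $\epsilon'$, so do all corresponding switching times. It follows that $d(t)=O(\epsilon')$ on $[0,T]$, with a constant independent of $T$. Intersecting the cells with a grid of cubes whose side is a small multiple of $\epsilon$ gives the bound on $N$.

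A perturbation of size $\epsilon$ can change the cell only if one of the relevant expressions (5.1), with $i\ne j$, has modulus at most $2\epsilon$. Each such slab has measure $O(\epsilon)$. Summing over the hyperplanes gives the last assertion. **Q.E.D.**

The counting method is akin to that used for polygonal outer billiards by Gutkin & Tabachnikov (2006). See also Buzzi (2001) on the entropy of piecewise isometries.

For two loops, the exponent in Theorem 3 is $O(\tau_2/\delta)$, and this order cannot be improved. Take $\tau_2=2\tau_1$ and irrational $\beta/\alpha$ in (3.2). Launch $\ell=\lfloor\tau_1/(3\delta)\rfloor$ pulses at times $0,3\delta,\ldots,3(\ell-1)\delta$. Their descendants keep these leading-edge phases modulo $\tau_1$ and have widths at most $4\delta/3$, so the families never interact. Each produces its own Sturmian sequence. Hence $N(T,\delta/2)$ is at least a constant times $T^\ell$.

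## 6. Boolean chaos in two loops

The trapping region of Section 2 keeps returning pulse widths to a small interval. If degradation also stretches differences between widths, however weakly, the result is chaos.

As in the two-loop model of Cavalcante *et al.* (2010), we add to the delay on link $k$ a correction $g_k(s)$ with finite memory, where $s$ is the time since the previous switch. For a resonant triple, assume that $g_k(s)=0$ for $s\ge\sigma/2$. In the induction of Lemma 1, each pulse is preceded by an OFF interval of length at least $\sigma-\delta-\kappa>\sigma/2$. Leading edges are therefore unaffected, and the lemma holds with

$$
\varphi_k(w)=w+\tau_k^{\rm OFF}-\tau_k+g_k(w). \tag{6.1}
$$

**Theorem 4.** *Let $(\tau_1,\tau_2,\delta)$ be resonant. Suppose that the maps (6.1) satisfy (2.4) and that $g_1',g_2'\ge c>0$ on $I$. Put $\lambda=\tau_2^{-1}\ln(1+c)$. Then all trajectories started from single pulses with widths in $I_0$ oscillate forever, and the following hold.*

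1. *Any two, with initial widths $w\ne w'$, reach Boolean distance $\delta$ at a time*
$$
t^*\le\tau_2+\lambda^{-1}\ln\frac{|I|}{|w-w'|}.
$$
*Before $t^*$, corresponding pulses that begin at time $t$ differ in width by at least $e^{\lambda t}|w-w'|$.*
2. *The topological entropy is at least $\lambda$.*
3. *At most countably many initial widths in $I_0$ give eventually periodic trajectories.*

*Every resonant symmetric network can be brought into this class by an arbitrarily weak degradation effect, with or without an arbitrarily small asymmetry.*

*Proof:* Persistence follows from Lemma 2. As long as the occupancies $x_n$ of two trajectories agree, corresponding pulses have the same ancestry and the same leading edge. A pulse beginning at $t$ has passed through at least $t/\tau_2$ links. Each passage multiplies the difference of widths by at least $1+c$, which gives the exponential estimate.

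Since widths stay in $I$, the occupancies must eventually differ. Let $t^*$ be the leading edge of the first pulse present in only one trajectory. In the other trajectory the corresponding copy is rejected, so $d(t^*)\ge\delta$. The parent of this pulse is present in both and begins no earlier than $t^*-\tau_2$. Hence

$$
e^{\lambda(t^*-\tau_2)}|w-w'|\le|I|,
$$

which proves statement 1.

Choose initial widths in $I_0$ with spacing $|I|e^{-\lambda(T-\tau_2)}$. Since $|I_0|\ge|I|/2$, statement 1 gives

$$
N(T,\delta/2)\ge\tfrac12e^{\lambda(T-\tau_2)}.
$$

This proves statement 2.

Distinct initial widths give distinct sequences $x_n$. By (2.2), an eventually periodic waveform gives an eventually periodic sequence, and there are only countably many of those. This proves statement 3.

For the last assertion, choose $\alpha$ and $\beta$ satisfying the inequalities of Theorem 1, and take $\gamma$ slightly smaller than $\alpha$. The delays (3.1) then satisfy (2.4) strictly. Add the monotone degradation

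$$
g_1(s)=g_2(s)=-c\max(\sigma/2-s,\,0).
$$

For every sufficiently small $c>0$, all the hypotheses hold.

To dispense with asymmetry, absorb the constants $-\alpha$ and $\beta$ into $g_1$ and $g_2$, and taper them to zero between $\delta+\kappa$ and $\sigma/2$. The maps (6.1) are unchanged on $I$. The functions $g_k$ and their slopes tend uniformly to zero with $\alpha$, $\beta$ and $c$. **Q.E.D.**

Statement 1 also gives a bound relevant to random number generation. If the initial width is uniformly distributed in $I_0$, any specified sequence of leading edges up to time $T$ has probability at most $2e^{-\lambda(T-\tau_2)}$.

In related work, Cohen (2015) built an expanding map of pulse widths from a purpose-designed circuit of many gates. Farcot *et al.* (2019) studied chaos in a ring circuit described by switching differential equations, and Wild & Edwards (2024) obtained upper bounds on the entropy of such equations. Theorem 4 gives a lower bound on the entropy of a single gate with explicit delays.

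## 7. Conclusions

The periodicity of the symmetric two-loop XOR network depends both on its symmetry and on its having only two loops. For more than half of all delay ratios, when the rejection time is small, an arbitrarily small asymmetry produces sustained aperiodic motion from an interval of initial pulses. A third symmetric loop also permits aperiodic trajectories.

The role that Cavalcante *et al.* (2010) proposed for degradation nevertheless holds rigorously. Without degradation, every finite network has polynomial complexity and zero entropy. With it, a single gate can be chaotic however weak the effect is.

Our two-loop constructions use resonant delays, a single initial pulse, and links that change pulse widths in opposite directions. The simulation displayed by Cavalcante *et al.* starts from a single kink and has two links that both widen pulses, so it does not conflict with Theorem 1. Whether asymmetries of equal sign can produce aperiodicity with two loops remains open.
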